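\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ga}{\gamma}
\newcommand{\HS}{{\cal H}_{\rm S}}
\newcommand{\HH}{{\cal H}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A scattering proof of the quantum stochastic equation
for a test particle in a dilute Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short derivation of Pechen's equation $dU_t=dN_t(S-1)U_t$ for a test particle in a Bose gas in the
low density limit. Its solution is a time-ordered product of one-particle $S$ matrices. One application of
Cook's estimate shows that the Hamiltonian evolution tends to this product. No white noise calculus, normal
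ordering or formula for $S$ is needed, and the interaction need not be small. The accompanying limit theorem
for time-ordered correlators follows from one change of variables. We also prove that expectations of the
full evolution in a quasifree low density state converge, at all macroscopic times, to expectations in a
positive state of Poisson type.
\end{abstract}

\section{INTRODUCTION}

An atom in a gas of small density $\xi$ undergoes collisions which may be strong but are rare. The low density
limit describes its dynamics at times of order $1/\xi$. On this scale a collision is instantaneous, and one
expects it to act by the $S$ matrix for the scattering of a single gas particle on the atom.

D\"umcke~\cite{D} obtained the limiting reduced dynamics, on a short time interval, from the BBGKY hierarchy.
Frigerio and Maassen~\cite{FM} proposed that the total dynamics is driven by a quantum Poisson process.
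Convergence of matrix elements in collective vectors was proved by Accardi and Lu~\cite{AL}, using the
perturbation series, and by Rudnicki, Alicki and Sadowski~\cite{RAS}. Shorter derivations, based on the white
noise calculus of~\cite{ALV}, were found by Accardi, Pechen and Volovich~\cite{APV}. For related Markov limits
in the Fock representation, Gough~\cite{G} summed the Dyson series under a bound on the scattering term.
Bouten, Gohm, Gough and Nurdin~\cite{BGGN} treated a single channel with linear dispersion by the
Trotter--Kato theorem.

Our subject is the result of Pechen~\cite{P}, reviewed in~\cite{P2}. For arbitrary form-factors and a
quasifree state of the gas, the limiting evolution satisfies
\begin{equation}\label{qsde}
dU_t=dN_t(S-1)U_t,\qquad U_0=1,
\end{equation}
where $N_t$ is the quantum Poisson (number) process~\cite[Theorem 5]{P}. The derivation in~\cite{P} begins
with a diagrammatic limit theorem for time-ordered correlators~\cite[Theorem 1]{P}. The limiting fields are
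substituted into the Schr\"odinger equation, which is then normally ordered by means of causal commutators.
Finally the resulting coefficients are compared with a stationary formula for $S$.

We replace this chain by a single estimate, given in section~4. Equation~(\ref{qsde}) says that each gas
particle carries an arrival time, at which it is scattered by $S$. We therefore delay the $l$-th particle by
$\tau_l/\xi$ and check that, while one particle is being scattered, the others have a negligible effect. This
argument does not use the correlators, whose limit we prove separately and without an analysis of diagrams.

These two short proofs give the two principal results of~\cite{P}. There the limit of the evolution in the
state of the gas is controlled only term by term in the iterated series. The last part of our paper goes
further and proves that the expectation of the whole evolution converges.

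The ingredients have their own history. The estimate is Cook's~\cite{RS}, and the factorization of distant
collisions is a cluster property~\cite{H}. Its ordered form, for a scatterer with internal states, is known in
waveguide QED~\cite{XF}. Products of unitaries at Poisson times underlie~\cite{FM}. The change of variables
for the correlators is standard in the stochastic limit~\cite{ALV}. For a gas as a mixture of wave packets,
and for the Poisson behavior of weak quasifree beams, see~\cite{HSi,KRW}. We also use Gaussian interpolation
and a Gronwall bound on the fluctuations around a coherent state, in the spirit of~\cite{RoS}.

Section~2 fixes the model. Section~3 treats the correlators, and section~4 derives~(\ref{qsde}). In section~5
we estimate the dependence of the dynamics on the state of the gas, and in section~6 we find the limit state.
The Appendix recovers the explicit coefficients of~\cite{P}; none of the theorems depends on it.

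\section{THE MODEL AND THE ONE-PARTICLE $S$ MATRIX}

We follow the notation of~\cite{P}. The test particle has Hilbert space $\HS$. The gas is described by the
boson Fock space $\Gamma(\HH)$, with vacuum $\Phi$ and number operator $N$. Scalar products are linear in the
second argument, and $+$ denotes the adjoint. The free one-particle evolution is $S_t=e^{itH_1}$, where $H_1$
has absolutely continuous spectrum. By the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
\langle g,S_uf\rangle\to0\quad\text{as }|u|\to\infty,\qquad f,g\in\HH .
\end{equation}
A spectral representation embeds $\HH$ in $L^2(\R;{\cal K})$, with $\cal K$ separable and infinite
dimensional, so that $S_u$ is multiplication by $e^{iuE}$. For $P_E=\delta(H_1-E)$ we then have
$\langle g,P_Ef\rangle=\langle g(E),f(E)\rangle$. On $\hat f(x)=(2\pi)^{-1/2}\int e^{-ixE}f(E)\,dE$ the
operator $S_u$ acts as translation by $u$.

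Let $D$ be a bounded operator in $\HS$ commuting with the system Hamiltonian (the rotating wave condition
of~\cite{P}), and let $g_0,g_1\in\HH$. In the interaction picture the evolution is given by $U(0)=1$ and
\[
\frac{dU(t)}{dt}=-iH_{\rm int}(t)U(t),\qquad
H_{\rm int}(t)=\sum_{i,j=0,1}v_{ij}\otimes A^+(S_tg_i)A(S_tg_j),
\]
where $v_{01}=iD$, $v_{10}=-iD^+$ and $v_{00}=v_{11}=0$. Put
$V(t)=\sum v_{ij}\otimes|S_tg_i\rangle\langle S_tg_j|$. A superscript $[l]$ means that an operator acts on
$\HS$ and on the $l$-th factor of $\HH^{\otimes n}$. Let $U^{(n)}(b,a)$ be the unitary propagator in
$\HS\otimes\HH^{\otimes n}$ with the bounded Hamiltonian $\sum_lV^{[l]}(t)$. It commutes with permutations of
the particles, and $U(t)=U^{(n)}(t,0)$ on symmetric tensors.

The one-particle $S$ matrix is $S=\Omega_-^+\Omega_+$, where $\Omega_\pm$ is the strong limit of
$U^{(1)}(0,t)$ as $t\to\mp\infty$. As in~\cite{P}, it is taken to be unitary. For an atom with finitely many
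levels this is automatic, since the wave operators of a trace class perturbation exist and are complete
(the Kato--Rosenblum theorem~\cite{RS}). By the definition of $S$,
\begin{equation}\label{S}
U^{(1)}(b,a)\to S\qquad\text{as }a\to-\infty,\ b\to+\infty
\end{equation}
weakly. The convergence is strong because all these operators are unitary.

The state $\varphi_{L,\xi}$ of the gas is gauge invariant and quasifree, with
\[
\varphi_{L,\xi}(A^+(f)A(g))=\langle g,C_\xi f\rangle,\qquad C_\xi=\xi L(1-\xi L)^{-1}.
\]
Here $L\ge0$ is bounded and commutes with $S_t$. We extend it by zero on the orthogonal complement of $\HH$
in $L^2(\R;{\cal K})$. Expectations are partial, so their values are operators in $\HS$.

We use two decay conditions. The first is assumed throughout, the second only in section~6.
\begin{itemize}
\item[(A)] $\int|\langle g,S_uf\rangle|\,du<\infty$ for any two of the form-factors $f,g$ under consideration.
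\item[(B)] In some spectral representation the functions $k_i=\widehat{L^{1/2}g_i}$ belong to
$L^1(\R;{\cal K})$.
\end{itemize}

\begin{remark}
Regularity is left implicit in~\cite{P}, where a limit formula for Schwartz functions of the energy is applied
to $\langle g,P_Ef\rangle$ and $\langle g,P_ELf\rangle$. If these are Schwartz functions, both conditions
hold. This is clear for (A). For (B), let $M(E)=(\langle g_i,P_ELg_j\rangle)_{ij}$. A nonnegative matrix
function with bounded second derivative has a Lipschitz square root~\cite[Theorem 5.2.3]{SV}. Applying this to
$(1+E^2)^2M$ shows that $M^{1/2}$ and its derivative are in $L^2$, so its Fourier transform is integrable. The
columns of $M(E)^{1/2}$ have the same Gram matrix as the vectors $(L^{1/2}g_i)(E)$, so an $E$-dependent
unitary in $\cal K$ identifies the two pairs.
\end{remark}

\section{THE LIMIT OF THE TIME-ORDERED CORRELATORS}

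Define
\[
N_{f,g,\xi}(t)=\frac1\xi A^+(S_{t/\xi}f)A(S_{t/\xi}g),\qquad
\ga_{g,f}(E)=\int_0^\infty e^{iuE}\langle g,S_{-u}f\rangle\,du .
\]
Distributions on the simplex $t_1\ge\dots\ge t_n\ge0$ are tested on bounded Borel functions of bounded support
which are continuous under limits from the left. The causal function $\delta_+(t'-t)$ sets $t'=t$.

The correlators of the master fields $N_{f,g}(t)=\int dE\,B_f^+(E,t)B_g(E,t)$ in the causal state $\varphi_L$
are defined in~\cite{P} by Wick's rule. On the simplex, the contraction of the $l$-th annihilator with the
$m$-th creator is $\langle g_l,P_{E_m}Lf_m\rangle$ for $m\le l$. It is
$\delta_+(t_m-t_l)\delta(E_m-E_l)\ga_{g_l,f_m}(E_l)$ for $m=l+1$, and zero for $m>l+1$. A permutation with
$\pi(l)\le l+1$ for all $l$ is a product of cycles $(l,l+1,\dots,m)$. The definition therefore reads
\begin{equation}\label{causal}
\varphi_L(N_{f_1,g_1}(t_1)\cdots N_{f_n,g_n}(t_n))=
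\sum\prod_{[l,m]}\int dE\,\langle g_m,P_ELf_l\rangle
\prod_{j=l}^{m-1}\delta_+(t_{j+1}-t_j)\ga_{g_j,f_{j+1}}(E),
\end{equation}
where the sum runs over the partitions of $\{1,\dots,n\}$ into intervals $[l,m]$.

\begin{theorem}\label{corr}
For every $n$, the correlator $\varphi_{L,\xi}(N_{f_1,g_1,\xi}(t_1)\cdots N_{f_n,g_n,\xi}(t_n))$ converges
to~{\rm(\ref{causal})} as $\xi\to0$, as a distribution on the simplex.
\end{theorem}

\begin{proof}
By Wick's rule the correlator equals $\sum_\pi\prod_l(b_{l,\pi(l)}+d_{l,\pi(l)})$, summed over all
permutations, where
\[
b_{lm}=\langle g_l,S_{(t_m-t_l)/\xi}L(1-\xi L)^{-1}f_m\rangle,\qquad
d_{lm}={\bf 1}_{l<m}\,\xi^{-1}\langle g_l,S_{(t_m-t_l)/\xi}f_m\rangle .
\]
Multiply out and integrate one term against a test function. Its $d$-factors link the indices into increasing
chains, possibly of length one. Each $b$-factor joins the end of a chain to the beginning of a chain.

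Take as variables the first time of each chain and, for each $d$-factor, $u_l=(t_l-t_{\pi(l)})/\xi\ge0$. The
Jacobian cancels all the factors $\xi^{-1}$. The first times range over a bounded set, and the integrand is at
most ${\rm const}\prod|\langle g_l,S_{-u_l}f_{\pi(l)}\rangle|$. By (A) we may pass to the limit under the
integral, with $u_l>0$ fixed and the first times fixed, positive and distinct.

All times of a chain tend from the left to its first time. Hence for small $\xi$ the point lies in the simplex
exactly when the chains are intervals whose first times decrease. A $b$-factor joining two different chains
tends to zero by~(\ref{RL}). The $b$-factor joining a chain $[l,m]$ to itself tends to
\[
\langle g_m,S_{u_l+\dots+u_{m-1}}Lf_l\rangle=\int dE\,e^{iE(u_l+\dots+u_{m-1})}\langle g_m,P_ELf_l\rangle .
\]
Integration over $u_j$ now produces $\ga_{g_j,f_{j+1}}(E)$, and we obtain~(\ref{causal}).
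\end{proof}

\section{SEPARATED COLLISIONS AND THE QUANTUM STOCHASTIC EQUATION}

An $n$-particle vector in $\HS\otimes\Gamma(L^2(\R_+;\HH))$ is a symmetric function of
$\tau=(\tau_1,\dots,\tau_n)$ with values in $\HS\otimes\HH^{\otimes n}$. The Poisson process $N_t(K)$
multiplies it by $\sum_{\tau_l\le t}K^{[l]}$. We may ignore the null set where two of the $\tau_l$ coincide.

\begin{lemma}\label{sol}
The solution $U_t$ of~{\rm(\ref{qsde})} is multiplication by
\[
U_t(\tau)=S^{[l_k]}\cdots S^{[l_1]},
\]
where $\tau_{l_1}<\dots<\tau_{l_k}$ are those $\tau_l$ which lie in $[0,t]$. In particular $U_t$ is unitary.
\end{lemma}

\begin{proof}
This process is adapted, and telescoping gives
\[
U_t(\tau)-1=\sum_{\tau_l\le t}(S^{[l]}-1)\,U_{\tau_l}(\tau\setminus\tau_l).
\]
Take the matrix element between exponential vectors $e(F)=\bigoplus_nF^{\otimes n}/\sqrt{n!}$. The $n$ values
of $l$ contribute equally, so
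\[
\langle x\otimes e(F),(U_t-1)\,y\otimes e(G)\rangle=
\int_0^t\bigl\langle x\otimes e(F)\otimes F(s),(S-1)\bigl[U_s(y\otimes e(G))\otimes G(s)\bigr]\bigr\rangle ds,
\]
with $S$ acting on the first and last factors. This is equation~(\ref{qsde}) in the sense of Hudson and
Parthasarathy, and an equation with bounded coefficients has a unique solution~\cite{Pa}.
\end{proof}

To compare the two evolutions, we send in particles which reach the atom at the macroscopic times $\tau_l$.
Define $J_\xi=J_\xi(\tau):\HS\otimes\HH^{\otimes n}\to\HS\otimes\Gamma(\HH)$ by
\[
J_\xi(x\otimes h_1\otimes\dots\otimes h_n)=x\otimes A^+(S_{\tau_1/\xi}h_1)\cdots A^+(S_{\tau_n/\xi}h_n)\Phi .
\]

\begin{theorem}\label{main}
The rescaled evolution converges to the solution of~{\rm(\ref{qsde})} in the following sense. For all $t\ge0$,
all $n$, and all distinct positive $\tau_1,\dots,\tau_n$ different from $t$, as $\xi\to0$,
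\[
J_\xi^+J_\xi\to1\quad\text{weakly},\qquad U(t/\xi)J_\xi-J_\xi U_t(\tau)\to0\quad\text{strongly}.
\]
\end{theorem}

\begin{proof}
Write $J_\xi=(n!)^{-1/2}\sum_\pi\pi\Theta$, where $\Theta=\bigotimes_lS_{\tau_l/\xi}$ and $\pi$ permutes the
particles. Then $J_\xi^+J_\xi=\sum_\pi\Theta^+\pi\Theta$. For $\pi\ne1$, a matrix element of
$\Theta^+\pi\Theta$ between product vectors contains a factor $\langle h,S_{(\tau_l-\tau_m)/\xi}h'\rangle$
with $l\ne m$. So the first claim follows from~(\ref{RL}).

For the second claim it suffices to show that $\Theta^+U^{(n)}(t/\xi,0)\Theta\to U_t(\tau)$ strongly. Cut
$[0,t]$ into finitely many intervals $[a,b]$, each containing at most one $\tau_l$, and none at an endpoint.
Strong limits of unitaries can be multiplied. It is therefore enough to prove that
$\Theta^+U^{(n)}(b/\xi,a/\xi)\Theta$ tends to $S^{[l]}$ if $\tau_l\in(a,b)$, and to $1$ if there is no
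such $l$.

This operator is the propagator from $a/\xi$ to $b/\xi$ of the Hamiltonian $\sum_mV^{[m]}(s-\tau_m/\xi)$. Let
$u(s)$ be the propagator from $a/\xi$ to $s$ of the term $m=l$ alone, or $u(s)=1$ if there is no such $l$.
By~(\ref{S}), $u(b/\xi)$ has the required limit.

Let ${\cal D}$ be the space of $h\in\HH$ for which both functions $s\mapsto\langle S_sg_i,h\rangle$ are
integrable. It contains all $S_ug_j$ by (A), and also every vector orthogonal to all of these. So $\cal D$ is
dense, and it suffices to consider $\psi=x\otimes h_1\otimes\dots\otimes h_n$ with $h_m\in\cal D$. If
$\tau_m\notin[a,b]$, then $u(s)$ leaves the factor $h_m$ untouched. Duhamel's formula gives
\begin{align*}
\bigl\|\bigl(\Theta^+U^{(n)}(b/\xi,a/\xi)\Theta-u(b/\xi)\bigr)\psi\bigr\|
&\le\sum_{\tau_m\notin[a,b]}\int_{a/\xi}^{b/\xi}\|V^{[m]}(s-\tau_m/\xi)u(s)\psi\|\,ds\\
&\le{\rm const}\sum_{\tau_m\notin[a,b]}\sum_i
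\int_{(a-\tau_m)/\xi}^{(b-\tau_m)/\xi}|\langle S_sg_i,h_m\rangle|\,ds .
\end{align*}
Each interval of integration escapes to infinity, so the right-hand side tends to zero.
\end{proof}

This completes the derivation of~(\ref{qsde}). The state of the gas has not been used, which explains why the
equation does not depend on it. As we show next, the state determines how the incoming particles are
distributed.

\section{DEPENDENCE OF THE DYNAMICS ON THE STATE OF THE GAS}

A \emph{word} of order $p$ on $[0,T]$ is a product of $p$ factors $U(s)$ or $U^+(s)$, with times in $[0,T]$,
and of unitary operators in $\HS$, in any order. Every bounded system operator $X$ is a linear combination of
unitaries. Thus $U^+(s)XU(s)$, for example, is a combination of words.

Let $W(f)=e^{A^+(f)-A(f)}$ and $\Psi(f)=W(f)\Phi$. The gauge invariant quasifree state with a finite rank
covariance $C=\sum_a|h_a\rangle\langle h_a|$ is the Gaussian mixture of coherent states
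\begin{equation}\label{mix}
\varphi_C(Y)=\E\langle\Psi(f),Y\Psi(f)\rangle,\qquad f=\sum_az_ah_a,
\end{equation}
where the $z_a$ are independent standard complex Gaussian variables. For any self-adjoint bounded $C$ put
\[
c(s,s')=\sum_{i,j}|\langle S_sg_i,CS_{s'}g_j\rangle|,\qquad
\|C\|_T=\int_0^Tc(s,s)\,ds+\int_0^T\!\!\int_0^Tc(s,s')\,ds\,ds' .
\]

\begin{lemma}\label{stab}
Let $0\le C_0,C_1\le1$ have finite rank, with $\|C_0\|_T,\|C_1\|_T\le M$. For every word $Y$ of order $p$ on
$[0,T]$,
\[
\|\varphi_{C_1}(Y)-\varphi_{C_0}(Y)\|\le K\|C_1-C_0\|_T ,
\]
where $K$ depends only on $M$, $p$, $\|D\|$ and $\|g_i\|$, and not on $T$.
\end{lemma}

\begin{remark}\label{td}
The lemma also gives a meaning to $\varphi_C(Y)$ for an infinite gas, as a thermodynamic limit. Given
$0\le C\le1$, take finite rank operators $0\le C_k\le1$ converging weakly to $C$. Then $\|C_k-C\|_T\to0$ by
bounded convergence. So $\varphi_C(Y):=\lim\varphi_{C_k}(Y)$ exists and does not depend on the sequence, and
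the lemma extends to all such $C$. In particular $\varphi_{L,\xi}=\varphi_{C_\xi}$ is defined on words for
small $\xi$. For trace class $C$, formula~(\ref{mix}) remains valid, since the series for $f$ converges almost
surely.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{stab}]
Read $Y$ from right to left as one unitary evolution $Y(\ell,0)$ in a parameter $r\in[0,\ell]$. The time
$s(r)$ runs at unit speed, forward in a factor $U$ and backward in a factor $U^+$, so it covers $[0,T]$ at
most $p$ times. The system unitaries act at finitely many values of $r$. Put $g_i^r=S_{s(r)}g_i$, and
$v^r=\pm v$ according to the direction. Duhamel's formula gives
\begin{align}
[Y(b,a),A^+(h)]&=-i\sum_{i,j}\int_a^b\langle g_j^r,h\rangle\,Y(b,r)\,v^r_{ij}A^+(g_i^r)\,Y(r,a)\,dr,\label{c1}\\
[A(h),Y(b,a)]&=-i\sum_{i,j}\int_a^b\langle h,g_i^r\rangle\,Y(b,r)\,v^r_{ij}A(g_j^r)\,Y(r,a)\,dr.\label{c2}
\end{align}
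Write $Z_f=W(f)^+ZW(f)$ and $\partial_a=\partial/\partial z_a$. Then $A(g)_f=A(g)+\langle g,f\rangle$ and
\begin{equation}\label{der}
\partial_aZ_f=[Z,A^+(h_a)]_f,\qquad\bar\partial_aZ_f=[A(h_a),Z]_f .
\end{equation}
Each $Z$ used below changes the particle number by a fixed amount and is bounded by a power of $N+1$. Hence
all functions of $z$ are smooth, with polynomially bounded derivatives. This justifies the integrations by
parts $\E z_aF=\E\bar\partial_aF$ and $\E\bar z_aF=\E\partial_aF$.

\emph{Step 1: a bound on the fields.} Let $0\le C\le1$ have finite rank and $\|C\|_T\le M$. For a unit vector
$x\in\HS$ put $F_r=Y(r,0)_f\,(x\otimes\Phi)$ and $\nu(r)=1+\E\langle F_r,NF_r\rangle$. If $A^\#$ is $A$ or
$A^+$, then
\begin{equation}\label{field}
\E\|A^\#(g_i^r)Y(r,0)\,x\otimes\Psi(f)\|^2=\E\|A^\#(g_i^r)_fF_r\|^2\le4\|g_i\|^2\nu(r).
\end{equation}
Since $Y(r,0)$ commutes with $N$, we have $F_r(e^{i\theta}z)=e^{i\theta N}F_r(z)$. Thus
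$NF_r=\sum_a(z_a\partial_a-\bar z_a\bar\partial_a)F_r$, and integration by parts gives
\[
\nu(r)-1=\sum_a\E\bigl(\|\partial_aF_r\|^2-\|\bar\partial_aF_r\|^2\bigr)\le\sum_a\E\|\partial_aF_r\|^2 .
\]
Insert~(\ref{der}) and~(\ref{c1}), and expand the square. The sum over $a$ produces matrix elements of $C$.
By~(\ref{field}) and the Cauchy--Schwarz inequality,
\[
\nu(r)\le1+K_1\int_0^r\!\!\int_0^rc(s(r'),s(r''))\sqrt{\nu(r')\nu(r'')}\,dr'dr''
\le1+K_1\int_0^rw(r')\nu(r')\,dr' .
\]
Here $w(r')=\int_0^\ell c(s(r'),s(r''))\,dr''$, and $K_1$ depends only on $\|D\|$ and $\|g_i\|$. The second
inequality uses the symmetry of $c$. Since $\int_0^\ell w\le p^2M$, Gronwall's lemma gives
$\nu\le e^{K_1p^2M}$. The same argument for the word $Y^+$ bounds the left-hand side of~(\ref{field}) with
$Y(\ell,r)^+$ in place of $Y(r,0)$.

\emph{Step 2: interpolation.} The covariance $C_\lambda=(1-\lambda)C_0+\lambda C_1$ is realized by
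$f=\sqrt{1-\lambda}\,f_0+\sqrt\lambda\,f_1$ with independent $f_0,f_1$. Write
$C_1-C_0=\sum_a\epsilon_a|h_a\rangle\langle h_a|$, listing the vectors of $C_1$ with $\epsilon_a=1$ and those
of $C_0$ with $\epsilon_a=-1$. Integration by parts and~(\ref{der}) give
\[
\frac d{d\lambda}\varphi_{C_\lambda}(Y)=\sum_a\epsilon_a\,\varphi_{C_\lambda}\bigl([A(h_a),[Y,A^+(h_a)]]\bigr).
\]
Apply~(\ref{c1}) and then~(\ref{c2}). If $A(h_a)$ is commuted with $A^+(g_i^r)$, we get a single integral of
$\langle g_j^r,(C_1-C_0)g_i^r\rangle$ times an operator of norm at most $\|D\|$. The other terms are double
integrals over $r>r'$. Each integrand is a matrix element of $C_1-C_0$ between form-factors at $r$ and $r'$,
times an expectation of the form
\[
\varphi_{C_\lambda}\bigl(Y(\ell,r)\,vA^\#(g^r)\,Y(r,r')\,vA^\#(g^{r'})\,Y(r',0)\bigr),
\]
with indices omitted. The middle factor $Y(r,r')$ is unitary, so Step 1 and the Cauchy--Schwarz inequality
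bound this expectation by a constant. The derivative therefore has norm at most $K\|C_1-C_0\|_T$.
\end{proof}

\section{THE LIMIT STATE AND THE REDUCED DYNAMICS}

We first decompose the gas into wave packets. Fix the representation in (B) and an orthonormal basis $(e_a)$
of $\cal K$. For $q\in\mathbb N$ define $\eta_a\in L^2(\R;{\cal K})$ by $\hat\eta_a=q\chi_{[0,1/q]}e_a$, and
put
\[
\rho_q=\sum_{a\le q}|L^{1/2}\eta_a\rangle\langle L^{1/2}\eta_a| .
\]
Let $Y$ be a product of system operators and of operators $U_s$, $U_s^+$ with $s\le t$. By Lemma~\ref{sol} it
is multiplication by a function $Y(\tau)$. Its expectation in a Poisson stream of packets $\rho_q$ is
\begin{equation}\label{poisson}
\varphi^q(Y)=e^{-t\Tr\rho_q}\sum_{n\ge0}\frac1{n!}\int_{[0,t]^n}
\Tr_{\HH^{\otimes n}}\bigl(\rho_q^{\otimes n}Y(\tau)\bigr)\,d\tau .
\end{equation}
This expectation is positive and normalized, and it does not change when $t$ is increased. Let $Y_\xi$ be
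obtained from $Y$ by replacing each $U_s$ by $U(s/\xi)$.

\begin{theorem}\label{state}
Assume {\rm(A)} and {\rm(B)}. For every $t$ and every such $Y$, the norm limit
$\varphi_L(Y)=\lim_{q\to\infty}\varphi^q(Y)$ exists, and
\[
\lim_{\xi\to0}\varphi_{L,\xi}(Y_\xi)=\varphi_L(Y)
\]
in the weak operator topology of $\HS$.
\end{theorem}

\begin{proof}
We may suppose that the system operators in $Y$ are unitary. Put $T=t/\xi$ and
\[
C'=\int_0^tS_{\tau/\xi}\,\rho_q\,S_{\tau/\xi}^+\,d\tau,\qquad\mu=\Tr C'=t\Tr\rho_q .
\]
Let $(Qk)(u)$ be the projection of $q\int_u^{u+1/q}k(x)\,dx$ on the span of $e_1,\dots,e_q$. The operator $Q$
commutes with translations. In both $L^1$ and $L^2$ it is a contraction, and it tends strongly to $1$ as
$q\to\infty$. By the definition of $\rho_q$,
\begin{equation}\label{Cp}
\langle h,C'h'\rangle=\xi\int_0^T\bigl\langle Q\widehat{L^{1/2}h}(u),Q\widehat{L^{1/2}h'}(u)\bigr\rangle\,du .
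\end{equation}
In particular $0\le C'\le\xi L$.

\emph{Step 1: $\varphi_{C'}(Y_\xi)\to\varphi^q(Y)$ for fixed $q$.} By~(\ref{mix}),
\[
\varphi_{C'}(Y_\xi)=\sum_n\frac1{n!}\,\E\,e^{-\|f\|^2}\langle f^{\otimes n},Y_\xi f^{\otimes n}\rangle .
\]
By Markov's inequality the terms with $n>n_0$ have total norm at most $\mu/n_0$, so we may take the limit term
by term. The variable $\|f\|^2$ has mean $\mu$, variance $\Tr C'^2\le\xi\|L\|\mu$, and $k$-th moment at most
$k!\mu^k$. Hence $e^{-\|f\|^2}$ may be replaced by $e^{-\mu}$. By Wick's rule,
\[
\E|f^{\otimes n}\rangle\langle f^{\otimes n}|=\sum_\pi C'^{\otimes n}\pi
=\int_{[0,t]^n}J_\xi\,\rho_q^{\otimes n}J_\xi^+\,d\tau .
\]
The $n$-th term thus becomes that of~(\ref{poisson}), with $J_\xi^+Y_\xi J_\xi$ in place of $Y(\tau)$. The
strong limit in Theorem~\ref{main} passes to adjoints, by unitarity, and then to products. So
$J_\xi^+Y_\xi J_\xi\to Y(\tau)$ weakly for almost all $\tau$. Since $\rho_q$ has finite rank and
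$\|J_\xi\|^2\le n!$, bounded convergence completes the step.

\emph{Step 2: $C'$ is close to $C_\xi$.} We have $C_\xi-\xi L=\xi^2L^2+O(\xi^3)$, so by~(\ref{RL})
\[
\|C_\xi-\xi L\|_T=\sum_{i,j}\int_0^t\!\!\int_0^t|\langle g_i,S_{(\tau'-\tau)/\xi}L^2g_j\rangle|\,d\tau\,d\tau'
+O(\xi)\to0 .
\]
Next,
\[
\langle S_sg_i,\xi LS_{s'}g_j\rangle=\xi\int_\R\langle k_i(u-s),k_j(u-s')\rangle\,du .
\]
A kernel of this form, built from two functions $k,k'$, contributes at most
$t(\|k\|_1\|k'\|_1+\|k\|_2\|k'\|_2)$ to the seminorm. In particular $\|\xi L\|_T$ is bounded. By~(\ref{Cp}),
the kernel of $C'$ is obtained by replacing $k_i$ by $Qk_i$ and then restricting $u$ to $[0,T]$. By (B), the
first change costs at most a number $\varepsilon_q$ which is independent of $\xi$ and tends to zero as
$q\to\infty$. With $y=u-s$, the second costs at most
\[
\sum_{i,j}\int_\R\min(\xi|y|,t)\,\|Qk_i(y)\|\bigl(\|Qk_j\|_1+\|Qk_j(y)\|\bigr)\,dy,
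\]
which tends to zero with $\xi$. Hence $\limsup_{\xi\to0}\|C_\xi-C'\|_T\le\varepsilon_q$.

Lemma~\ref{stab}, Remark~\ref{td} and Step 1 now give, for unit vectors $x,y\in\HS$,
\[
\limsup_{\xi\to0}\bigl|\bigl\langle x,\bigl(\varphi_{L,\xi}(Y_\xi)-\varphi^q(Y)\bigr)y\bigr\rangle\bigr|
\le K\varepsilon_q ,
\]
with $K$ independent of $q$. It follows that
$\|\varphi^q(Y)-\varphi^{q'}(Y)\|\le K(\varepsilon_q+\varepsilon_{q'})$, and letting $q\to\infty$ proves the
theorem.
\end{proof}

Let us check that $\varphi_L$ gives the expectations found in~\cite{P}. In~(\ref{poisson}) the particles can
be traced out one at a time, which yields
\[
\varphi^q(U_t)=e^{t\Tr_\HH\rho_q(S-1)},\qquad
\varphi^q(U_t^+XU_t)=e^{t{\cal L}_q}(X),\qquad{\cal L}_q(X)=\Tr_\HH\rho_q(S^+XS-X).
\]
We have $\eta_a(E)=\eta(E)e_a$, where $2\pi|\eta(E)|^2$ is at most $1$ and tends to $1$ as $q\to\infty$. So
for every bounded continuous function $B(E)$ with values in the operators on $\HS$,
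\[
\lim_{q\to\infty}\Tr_\HH\Bigl(\rho_q\,2\pi\!\int dE\,B(E)\otimes|P_Eg_m\rangle\langle P_Eg_n|\Bigr)
=\int dE\,B(E)\langle g_n,P_ELg_m\rangle .
\]
This is the rule $\varphi_L(2\pi\,dN_t(|P_Eg_m\rangle\langle P_Eg_n|))=\langle g_n,P_ELg_m\rangle\,dt$
of~\cite{P}. Under the invertibility assumption made there, formula~(\ref{Smat}) of the Appendix shows that the
rule applies to $S-1$ and to $S^+XS-X$. The reduced dynamics therefore converges, for all $t$, to the
semigroup with generator $\lim_q{\cal L}_q$, and
\[
\lim_{\xi\to0}\varphi_{L,\xi}(U(t/\xi))=e^{-\Gamma t},\qquad
\Gamma=\sum_{m,n}\int dE\,R_{m,n}(E)\langle g_n,P_ELg_m\rangle .
\]

\section{CONCLUSIONS}

The equation $dU_t=dN_t(S-1)U_t$ expresses the fact that collisions at distinct macroscopic times do not
disturb each other. Its derivation needs only the definition of $S$ and Cook's estimate. Each collision is
kept as a unitary operator, so no series in the interaction has to be summed. A dilute quasifree gas acts on
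the atom as a Poisson stream of wave packets. This gives a positive limit state, and convergence of the
dynamics with no restriction on the time or on $\|D\|$.

\section*{APPENDIX: EXPLICIT FORM OF THE COEFFICIENTS}

Let $\ga$ be the matrix with entries $\ga_{ij}=\ga_{g_i,g_j}$. Assume, as in~\cite{P}, that for each real $E$
the operators
\[
T_0=(1+\ga_{01}D^+-\ga_{10}D+\det\ga\;DD^+)^{-1},\qquad
T_1=(1+\ga_{01}D^+-\ga_{10}D+\det\ga\;D^+D)^{-1}
\]
exist and are bounded. Direct multiplication shows that $\Lambda(1+i\ga v)=1$, where
\[
\Lambda=\begin{pmatrix}T_0(1-\ga_{10}D)&\ga_{00}T_0D\\-\ga_{11}T_1D^+&T_1(1+\ga_{01}D^+)\end{pmatrix}.
\]
The entries of $R=iv\Lambda$ are the coefficients $R_{m,n}$ of~\cite{P}. By (A), $\ga$ is continuous and
vanishes at infinity, and $\ga(E+i\varepsilon)\to\ga(E)$ uniformly as $\varepsilon\downarrow0$. Hence
$\Lambda$ is bounded and continuous, and $\Lambda(E+i\varepsilon)\to\Lambda(E)$ uniformly.

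Put $G(x_0,x_1)=\sum_ix_i\otimes g_i$, so that $V(0)=GvG^+$, and let $Z(u)=G^+e^{-iu(H_1+V(0))}G$. By
Duhamel's formula, $\tilde Z(z)=\int_0^\infty e^{iuz}Z(u)\,du$ satisfies $(1+i\ga v)\tilde Z=\ga$. For small
${\rm Im}\,z>0$ this gives $\tilde Z=\Lambda\ga$ and $iv+v\tilde Zv=iv\Lambda$.

For $\psi,\psi'$ in the algebraic tensor product $\HS\otimes{\cal D}$, the functions $y(s)=G^+S_{-s}\psi$ and
$y'(s)=G^+S_{-s}\psi'$ are bounded and integrable. Two applications of Duhamel's formula in~(\ref{S}) give
\[
\langle\psi',(1-S)\psi\rangle=\int\langle y'(s),ivy(s)\rangle\,ds
+\iint_{s>s'}\langle y'(s),vZ(s-s')vy(s')\rangle\,ds\,ds' .
\]
Insert the factor $e^{-\varepsilon(s-s')}$, apply Plancherel's theorem with
$y(s)=\int e^{-isE}G^+P_E\psi\,dE$, and let $\varepsilon\downarrow0$. The result is
\begin{equation}\label{Smat}
S-1=-2\pi\sum_{m,n}\int dE\,R_{m,n}(E)\otimes|P_Eg_m\rangle\langle P_Eg_n| .
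\end{equation}
In the white noise notation of~\cite{P}, equation~(\ref{qsde}) therefore reads
\[
\frac{dU_t}{dt}=-\sum_{m,n}\int dE\,R_{m,n}(E)B^+_{g_m}(E,t)U_tB_{g_n}(E,t).
\]
This is the normally ordered equation of that paper, so the process $U_t$ of Theorems~\ref{main}
and~\ref{state} is the one considered there.

\end{document}
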